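\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage[english]{babel}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\I}{{\mathbf 1}}

\title{Free Access Strictly Reduces the Capacity of a Random Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}\small
We study the slotted collision channel with Poisson input. A protocol has
free access if every message is transmitted in the first slot after its
arrival. We prove that every such protocol is unstable at input rates above
$0.4876$. The users may rely on the whole history of ternary feedback, on
their arrival times, and on the contents of all delivered messages. Rates up
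to $0.48776$ are known to be achievable when new messages may wait. Hence free
access has a strictly smaller capacity than the channel itself, and the
conjectured upper bound $1/2$ holds for free-access protocols.
\end{quotation}

\section{Introduction}

We consider infinitely many users who share one slotted channel. Messages
arrive in a Poisson stream of rate $\lambda$, and a message is delivered when
it is the only one transmitted in its slot. After each slot the users learn
whether it was empty, successful, or contained a collision. The capacity of a
class of protocols is the supremum of the input rates at which some protocol
from the class is stable.

For adaptive ALOHA protocols, where the waiting messages share a transmission
probability, the capacity is $e^{-1}$, see \cite{HvL}. Foss, Hajek and
Turlikov \cite{FHT} showed that this value is retained if the feedback only
separates success from nonsuccess, and asked whether arrival times could be
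used to exceed it. This is an instance of a general question: which
restrictions on the users reduce the capacity, when the protocol is otherwise
arbitrary?

Losses of this kind are hard to prove, because the capacity $C$ of the class of
all protocols with ternary feedback is unknown. The splitting algorithms of
\cite{TM78} and \cite{Cap} led to the first-come first-served algorithm (see
\cite{Gal}). Its optimised version, due to Mosely and Humblet \cite{MH} (see
also \cite{Ver}), is stable for every $\lambda<0.48776$. Thus
\begin{equation}\label{lower}
C\ge 0.48776.
\end{equation}
Upper bounds on $C$ were found by Pippenger \cite{Pip} ($0.744$), Molle
\cite{Mol} ($0.673$), Cruz and Hajek \cite{CH} ($0.613$), Mikhailov and
Tsybakov \cite{MT} ($0.587$), and Tsybakov and Likhanov \cite{TL} ($0.568$),
among others. It has long been conjectured that $C\le 1/2$.

One of the basic distinctions in this theory is between \emph{free} and
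\emph{blocked} access \cite{MF}. With free access, also called immediate first
transmission, a new message is sent at once and the protocol controls only the
retransmissions. A user then has no need to follow the channel before its
first attempt. The original slotted ALOHA, the protocols of \cite{HvL} and the
stack algorithms work in this way, and the free-access tree algorithms of
Mathys and Flajolet \cite{MF} reach $0.4076$. The algorithm behind
\eqref{lower} makes new messages wait. Is the waiting necessary?

The upper bound for free access that we know of is due to Kelly \cite{Kel}. New
messages alone limit the probability of success to $e^{-\lambda}$, so that
stability requires $\lambda\le e^{-\lambda}$, that is,
$\lambda\le 0.567\ldots$. Smaller bounds are known for some restricted classes,
for example $0.531$ for acknowledgement-based protocols \cite{GJKP} and $0.5$
for first-come first-served protocols \cite{PTW}; see the survey \cite{Chl}.
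These all exceed \eqref{lower}, so they do not show any loss. A loss was
proved for backoff protocols in \cite{GJKP}, and these are now known to be
unstable at every positive rate \cite{GL}. Backoff protocols, however, make no
use of the common feedback.

In this paper we prove that the waiting is necessary. Under any free-access
protocol with $\lambda>0.4876$, the number of waiting messages grows linearly,
almost surely. Nothing is assumed about the rule for retransmissions. We do not
find the capacity of free access, and the gap that we establish is small,
presumably much smaller than the true one. The conjecture $C\le 1/2$ is not
settled here for general protocols.

The proof is a drift argument for the conditional distribution of the waiting
messages, given the feedback. Our test function has two terms, and each has a
classical origin. The first is the excess of the number of waiting messages
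over the size of the region where they may be. Together with the monotonicity
property \eqref{mono} below, it follows the objective-function approach of
\cite{MT}. The second is the amount of information that the feedback holds
about these messages, a step-by-step form of the entropy argument of
\cite{Pip}. The two terms cover different situations. If the messages enabled
in a slot are poorly located, then extra messages are likely to be enabled
with them. If they are well located, then a success uses up much information.
The new point is that, under free access, a suitable sum of the two terms gives
a bound below \eqref{lower}.

Section 2 describes the model and states the results. Section 3 gives the
proof of the main theorem. Section 4 contains two conjectures.

\section{The Model and the Class of Protocols}

The system starts empty. A message that becomes available for slot $n$ has a
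\emph{label} in $F_n=\{n\}\times[0,1]$. The second coordinate encodes all that
is private to its user: the exact arrival time, an infinite sequence of coin
tosses, and the contents of the message. We give $F_n$ the Lebesgue measure
multiplied by $\lambda$, and write $|A|$ and $dx$ for the resulting measure on
$\bigcup_n F_n$. The labels of all messages form a Poisson process $\Pi$ with
this intensity measure.

In slot $n$ the protocol enables a set $B_n\subseteq F_1\cup\dots\cup F_n$, and
the messages transmitted are the undelivered ones with labels in $B_n$. If there
are none, the feedback $Y_n$ is ``empty''. If there are two or more, it is
``collision''. If there is exactly one, that message leaves the system and
$Y_n$ is its label. A \emph{protocol} is any measurable rule that determines
$B_n$ from $Y_1,\dots,Y_{n-1}$. Let ${\cal F}_n=\sigma(Y_1,\dots,Y_n)$.

This description covers any decentralised rule. Indeed, a user's past actions
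are functions of its label and of the past feedback, and hence so is its next
action. A protocol may ignore part of the feedback, so ternary feedback and the
binary feedback of \cite{FHT} are included, as is any control information
carried by delivered messages. Common randomisation independent of $\Pi$ is
covered by conditioning on it.

Let $J_n$ be the indicator of a success in slot $n$, let $T_n=J_1+\dots+J_n$,
and let $\xi_n$ be the number of points of $\Pi$ in $F_n$. The number of
messages waiting after slot $n$ is
\begin{equation}\label{balance}
N_n=\xi_1+\dots+\xi_n-T_n .
\end{equation}
The \emph{intensity of first attempts} in slot $n$ is
$$
\lambda_n=|B_n\setminus(B_1\cup\dots\cup B_{n-1})| .
$$

{\bf Definition 1.} A protocol has \emph{free access} if $F_n\subseteq B_n$
for all $n$. In this case $\lambda_n=\lambda$.

{\bf Definition 2.} A protocol is \emph{stable} at rate $\lambda$ if
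$N_n/n\to0$ in probability. It is \emph{unstable} if
$\liminf_{n\to\infty} N_n/n>0$ a.s.

This notion of stability is weaker than ergodicity, so an upper bound for it
applies to the usual notions as well.

{\bf Definition 3.} The capacity $C_{\rm free}$ is the supremum of the rates at
which some free-access protocol is stable.

Throughout the paper
$$
c=0.4876,\qquad R_n=\sum_{k=1}^n \I\{\lambda_k<c\}.
$$
Our main theorem says that a protocol can deliver more than $c$ messages per
slot only by keeping the intensity of first attempts below $c$ in a positive
proportion of the slots.

\begin{theorem}\label{th1}
For any $\lambda>0$ and any protocol,
\begin{equation}\label{mean}
\E T_n\le cn+\E R_n\quad\text{for all } n,
\end{equation}
and
\begin{equation}\label{as}
\limsup_{n\to\infty}\frac{T_n-R_n}{n}\le c\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
For any free-access protocol and any $\lambda>c$,
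$$
\liminf_{n\to\infty}N_n/n\ge\lambda-c\quad\text{a.s.},
$$
so the protocol is unstable. Consequently,
$$
C_{\rm free}\le 0.4876<0.48776\le C .
$$
\end{corollary}

Indeed, here $R_n=0$, and it remains to combine \eqref{as} with
\eqref{balance}, the strong law of large numbers, and \eqref{lower}.

Rare exceptions to free access do not help either.

\begin{corollary}\label{cor2}
Let a protocol be stable at a rate $\lambda>c$. Let $D_n$ be the number of
messages from $F_1\cup\dots\cup F_n$ that are not transmitted in their first
available slot. Then $\liminf_{n\to\infty}\E D_n/n\ge(\lambda-c)^2$.
\end{corollary}

To see this, note that $B_k$ is independent of $\Pi\cap F_k$ and that
$|B_k\cap F_k|\le\lambda_k$. Hence
$\E D_n=\sum_{k\le n}\E|F_k\setminus B_k|\ge(\lambda-c)\E R_n$. Stability and
bounded convergence give $\E T_n/n\to\lambda$, so
$\liminf \E R_n/n\ge\lambda-c$ by \eqref{mean}.

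\begin{rem}
Suppose that each message makes its first attempt after a finite random delay,
drawn privately from a fixed distribution without regard to the feedback. Then
$\lambda_n\to\lambda$, and the instability in Corollary~\ref{cor1} still holds.
\end{rem}

\begin{rem}
If collisions revealed the labels of their participants, a free-access protocol
could enable exactly one old message whenever there is one, and would be stable
for all $\lambda<e^{-\lambda}$. So any improvement on the bound of \cite{Kel}
has to use the limits on what the users know.
\end{rem}

\section{Proof of Theorem 1}

We begin with an analytic inequality. Logarithms are natural. Let
$$
a=0.248,\qquad b=0.05,\qquad \eta(y)=-y\log y,\qquad \eta(0)=0 .
$$
Consider triples $(m,u,w)$ such that
\begin{equation}\label{domain}
m\ge0,\qquad 0\le u\le1,\qquad w\ge0,\qquad e^{-m}u+(1-e^{-m})w\le1 .
\end{equation}
With $\mu=c+m$, put
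\begin{align*}
\pi_0&=e^{-\mu}u,\qquad\qquad \pi_1=e^{-\mu}(cu+mw),\\
G(m,u,w)&=(1-a)\pi_1+a\mu(\pi_0+\pi_1)\\
&\quad+b\,e^{-\mu}\bigl[(1+c)\eta(u)+m\eta(w)\bigr]+b\,\eta(1-\pi_0-\pi_1).
\end{align*}
Since $me^{-m}\le1-e^{-m}$, we have $\pi_0+\pi_1\le(1+c)e^{-c}<1$, so $G$ is
well defined.

\begin{lemma}\label{lem1}
Under conditions \eqref{domain}, $G(m,u,w)\le c$.
\end{lemma}

{\sc Proof.} Let $k(m)=(e^m-1)/m$, with $k(0)=1$. This function is increasing
and convex, as its power series has positive coefficients.

Assume first that $m\ge0.64$. We show that the maximum over $(u,w)$ is attained
at $(1,1)$. The function $G$ is concave in $(u,w)$, and its gradient at $(1,1)$
is $e^{-\mu}(\alpha,m\beta)$, where
$$
\alpha=(1-a)c+(1+c)t,\qquad \beta=1-a+t,\qquad
t=a\mu+b\log\bigl(1-(1+\mu)e^{-\mu}\bigr).
$$
Both $t$ and $k$ increase with $m$. At $m=0.64$ they equal $0.2212\ldots$ and
$1.4007\ldots$, respectively. Hence $\alpha,\beta>0$ and
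$$
k(m)\alpha-\beta\ge1.4\,\alpha-\beta\ge1.0826\,t-0.2387>0 .
$$
The last condition in \eqref{domain} reads $m(w-1)\le(1-u)/k(m)$. By concavity,
$$
G(m,u,w)-G(m,1,1)\le e^{-\mu}(1-u)\Bigl(\frac{\beta}{k(m)}-\alpha\Bigr)\le0 .
$$
Since $\eta\le1/e$, we have $G(m,1,1)\le e^{-\mu}(\mu+a\mu^2)+b/e$. The first
term is maximal at the positive root $\mu=1.234376\ldots$ of
$a\mu^2+(1-2a)\mu=1$. This gives
$$
G(m,u,w)\le0.469192+0.018394<c .
$$

Assume now that $m\le0.64$. Let $q=0.42$ and $\ell=0.723$. We use the tangent
inequality
\begin{equation}\label{tangent}
\eta(y)+(1+r)y\le e^r,\qquad y\ge0,\quad r\in{\mathbb R}.
\end{equation}
Apply it to the last term of $G$ with $r=\log q$, and add the quantity
$$
\ell e^{-c}\bigl[1-e^{-m}u-(1-e^{-m})w\bigr]
=\ell e^{-c}-\ell e^{-\mu}\bigl[u+mk(m)w\bigr],
$$
which is non-negative by \eqref{domain}. We obtain
\begin{align*}
G\le b(q-1-\log q)+\ell e^{-c}
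&+b(1+c)e^{-\mu}\bigl[\eta(u)+(1+r_1)u\bigr]\\
&+bm\,e^{-\mu}\bigl[\eta(w)+(1+r_2)w\bigr],
\end{align*}
where
$$
r_1=\log q+\frac{a\mu}{b}+\frac{(1-a)c-\ell}{b(1+c)},\qquad
r_2=\log q+\frac{a\mu}{b}+\frac{1-a-\ell k(m)}{b}.
$$
By \eqref{tangent}, the square brackets are at most $e^{r_1}$ and $e^{r_2}$. We
substitute the numerical values and round the constants upwards. This leaves a
function of one variable:
\begin{equation}\label{onevar}
G\le0.45837+0.00179\,e^{3.96m}+g(m),
\end{equation}
where
$$
g(m)=0.021\,m\exp\bigl(16.971+3.96\,m-14.46\,k(m)\bigr).
$$
The function $\log g$ is concave on $(0,\infty)$, with derivative
$$
s(m)=\frac1m+3.96-14.46\,\frac{e^m-k(m)}{m}.
$$
Therefore, for any $y>0$, the right-hand side of \eqref{onevar} is at most
$$
\Phi_y(m)=0.45837+0.00179\,e^{3.96m}+g(y)\,e^{s(y)(m-y)} .
$$
Each $\Phi_y$ is convex in $m$, so on an interval it is bounded by the larger of
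its values at the endpoints. Four intervals suffice. The computed entries below
are correct to within $10^{-5}$.
\begin{center}
\begin{tabular}{c|c|c|r|c|c}
$[m_-,m_+]$ & $y$ & $g(y)$ & \multicolumn{1}{c|}{$s(y)$} & $\Phi_y(m_-)$ & $\Phi_y(m_+)$\\
\hline
$[0,\,0.24]$    & $0.22$ & $0.024499$ & $0.12219$  & $0.48401$ & $0.48756$\\
$[0.24,\,0.28]$ & $0.26$ & $0.024147$ & $-0.80818$ & $0.48754$ & $0.48756$\\
$[0.28,\,0.45]$ & $0.30$ & $0.023020$ & $-1.55921$ & $0.48754$ & $0.48722$\\
$[0.45,\,0.64]$ & $0.60$ & $0.007906$ & $-5.26462$ & $0.48642$ & $0.48734$
\end{tabular}
\end{center}
All values in the last two columns are below $0.48758<c$. This proves the lemma.

We now prove the theorem in three steps.

{\bf Step 1.} We describe the conditional distribution of the waiting messages.

After an empty or successful slot $n$, no waiting message has its label in
$B_n$. Put $U_0=\emptyset$, $W_n=U_{n-1}\cup F_n$, and
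$$
U_n=
\begin{cases}
W_n & \text{if slot $n$ is a collision},\\
W_n\setminus B_n & \text{otherwise}.
\end{cases}
$$
The messages waiting after slot $n$ are exactly the points of
$\omega_n=\Pi\cap U_n$. We may assume that $B_n\subseteq W_n$. Indeed,
replacing $B_n$ by $B_n\cap W_n$ changes neither the transmissions nor the
numbers $\lambda_k$.

A measurable set of finite point configurations is \emph{increasing} if it is
closed under adding points. We claim that, given ${\cal F}_n$, the configuration
$\omega_n$ is a Poisson process on $U_n$ conditioned on an increasing event
${\cal E}_n$. This event is determined by $Y_1,\dots,Y_n$, it depends only on
the points in $B_1\cup\dots\cup B_n$, and its probability $Z_n$ under the
unconditioned Poisson law is a.s.\ positive.

The claim is trivial for $n=0$, with $Z_0=1$. Suppose that it holds for $n-1$.
Fix the history ${\cal F}_{n-1}$ and write $W=W_n$, $B=B_n$, $\mu=|B|$,
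${\cal E}={\cal E}_{n-1}$ and $Z=Z_{n-1}$. The arrivals in $F_n$ are independent
of the past, so $\Pi\cap W$ is a Poisson process on $W$ conditioned on
${\cal E}$. Let $\omega'$ be an unconditioned Poisson process on
$W\setminus B$. For any measurable set ${\cal A}$ of configurations on
$W\setminus B$, and for $x\in B$,
\begin{align*}
\Prob(Y_n=\text{empty},\ \omega_n\in{\cal A}\mid{\cal F}_{n-1})
&=Z^{-1}e^{-\mu}\,\Prob(\omega'\in{\cal A},\ \omega'\in{\cal E}),\\
\Prob(Y_n\in dx,\ \omega_n\in{\cal A}\mid{\cal F}_{n-1})
&=Z^{-1}e^{-\mu}\,\Prob(\omega'\in{\cal A},\ \omega'\cup\{x\}\in{\cal E})\,dx .
\end{align*}
In these two cases we take ${\cal E}_n=\{\omega'\in{\cal E}\}$ and
${\cal E}_n=\{\omega'\cup\{x\}\in{\cal E}\}$, respectively. After a collision,
${\cal E}_n$ is the intersection of ${\cal E}$ with the event that $B$ contains
at least two points. All three events are increasing and depend only on the
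points in $B_1\cup\dots\cup B_n$. Put
$$
u=Z^{-1}\Prob(\omega'\in{\cal E}),\qquad
v(x)=Z^{-1}\Prob(\omega'\cup\{x\}\in{\cal E}),
$$
and let $P_*$ be the conditional probability of a collision. The outcomes are
then as follows:
\begin{equation}\label{outcomes}
\begin{array}{l|c|c}
\text{outcome} & \text{conditional probability} & Z_n/Z_{n-1}\\
\hline
\text{empty} & e^{-\mu}u & u\\
\text{success with label } x & e^{-\mu}v(x)\,dx & v(x)\\
\text{collision} & P_* & P_*
\end{array}
\end{equation}
In particular $Z_n>0$ a.s., and the claim is proved.

We shall use monotonicity in the following form. Take a Poisson process
conditioned on an increasing event, and a subset $D$ of its domain with
$d=|D|>0$. Then
\begin{equation}\label{mono}
\Prob(\text{$D$ contains $j$ points})=w_j\,e^{-d}\frac{d^j}{j!},
\qquad\text{where}\quad w_0\le w_1\le w_2\le\cdots .
\end{equation}
Indeed, up to normalisation, $w_j$ is the probability that the event holds for
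a Poisson process outside $D$ together with $j$ independent uniform points of
$D$. It follows that $w_0\le1$, and that the number of points in $D$ is
stochastically at least a Poisson variable with mean $d$.

Let $P_j$ be the conditional probability that $j$ messages are transmitted in
slot $n$. Taking $D=B$ in \eqref{mono}, we get
\begin{equation}\label{moments}
u\le1,\qquad \mu P_0\le P_1,\qquad \mu P_1\le2P_2,\qquad
\mu^2(P_0+P_1)\le2P_2+6P_3\le6 .
\end{equation}
These inequalities are trivial if $\mu=0$.

{\bf Step 2.} We estimate the drift in one slot.

The test function is $a(N_n-|U_n|)-b\log Z_n$. To obtain an almost sure result,
we truncate the negative jumps of its second term. Fix $K\ge40$ and put
\begin{align*}
\Delta_n&=\max\bigl(\log(Z_{n-1}/Z_n),\,-K\bigr),\\
\Gamma_n&=(1-a)J_n+a|B_n|\,\I\{\text{slot $n$ is not a collision}\}+b\Delta_n .
\end{align*}
By \eqref{outcomes}, for $y>0$,
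\begin{equation}\label{tail}
\Prob(\Delta_n>y\mid{\cal F}_{n-1})\le(1+\mu)e^{-\mu}e^{-y}+e^{-y}\le2e^{-y}.
\end{equation}
Together with \eqref{moments}, this shows that
$\sup_n\E\Gamma_n^2<\infty$. We prove that
\begin{equation}\label{drift}
\E(\Gamma_n\mid{\cal F}_{n-1})\le c+\frac4K+\I\{\lambda_n<c\}.
\end{equation}

If $\lambda_n<c$, a crude estimate is enough. By \eqref{moments} and
\eqref{tail}, the left-hand side is at most $P_1+2aP_2+2b\le1.1<c+1$.

Let $\lambda_n\ge c$. Choose a subset of $B$ of measure exactly $c$ that is
disjoint from $B_1\cup\dots\cup B_{n-1}$. Let $B'$ be the rest of $B$, and put
$m=|B'|=\mu-c$. The event ${\cal E}$ does not depend on the points in
$B\setminus B'$. Hence $v(x)=u\le1$ on $B\setminus B'$, and the set
$A=\{x\in B: v(x)>e^K\}$ lies in $B'$. Put
$$
p=e^{-\mu}\int_Av(x)\,dx,\qquad w=\frac1m\int_{B'\setminus A}v(x)\,dx,
$$
with $w=0$ if $m=0$. For $m>0$, apply \eqref{mono} with $D=B'$. Here $w_0=u$ and
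$w_1=m^{-1}\int_{B'}v(x)\,dx\ge w$. The probabilities in \eqref{mono} sum to
one, so
$$
e^{-m}u+(1-e^{-m})w\le1 .
$$
For $m=0$ this is just $u\le1$. Thus $(m,u,w)$ satisfies \eqref{domain}. In the
notation of Lemma~\ref{lem1},
$$
P_0=\pi_0,\qquad P_1=\pi_1+p,\qquad P_*=1-\pi_0-\pi_1-p .
$$
The truncation in $\Delta_n$ acts only on successes with labels in $A$. By
\eqref{outcomes},
\begin{align*}
\E(\Delta_n\mid{\cal F}_{n-1})
&=e^{-\mu}\Bigl[(1+c)\eta(u)+\int_{B'\setminus A}\eta(v(x))\,dx\Bigr]-Kp+\eta(P_*)\\
&\le e^{-\mu}\bigl[(1+c)\eta(u)+m\eta(w)\bigr]-Kp+\eta(1-\pi_0-\pi_1)+p .
\end{align*}
Here we applied Jensen's inequality on $B'$ to the function
$v\I_{B'\setminus A}$, and used that $\eta'\ge-1$ on $(0,1]$. Therefore
$$
\E(\Gamma_n\mid{\cal F}_{n-1})\le G(m,u,w)+p\,(1-a+b+a\mu-bK).
$$
The first term is at most $c$ by Lemma~\ref{lem1}. Since
$1-a+b\le1\le bK/2$ and $p\le P_1$, the second is at most
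$$
p\Bigl(a\mu-\frac{bK}2\Bigr)\le\frac{a^2\mu^2P_1}{2bK}\le\frac{3a^2}{bK}<\frac4K,
$$
by \eqref{moments}. This proves \eqref{drift}.

{\bf Step 3.} We sum over the slots.

The sets $B_k$ of the non-collision slots $k\le n$ have total measure
$\lambda n-|U_n|$. Also, $\sum_{k\le n}\Delta_k\ge-\log Z_n\ge0$. Using
\eqref{balance}, we obtain
\begin{align}
\sum_{k=1}^n\Gamma_k&\ge(1-a)T_n+a(\lambda n-|U_n|)\notag\\
&=T_n+a(N_n-|U_n|)+a\sum_{k=1}^n(\lambda-\xi_k).\label{sum}
\end{align}
By Step 1 and \eqref{mono} with $D=U_n$, given ${\cal F}_n$ the number $N_n$ is
stochastically at least a Poisson variable with mean $|U_n|$. In particular,
$\E N_n\ge\E|U_n|$. Taking expectations in \eqref{sum} and using \eqref{drift},
we get $\E T_n\le(c+4/K)n+\E R_n$. Letting $K\to\infty$ gives \eqref{mean}.

Since $|U_n|\le\lambda n$, the same comparison and the Chernoff bound for the
Poisson distribution give, for every $\varepsilon>0$,
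$$
\Prob(N_n-|U_n|\le-\varepsilon n)\le e^{-\varepsilon^2n/(2\lambda)}.
$$
By the Borel--Cantelli lemma, $\liminf\,(N_n-|U_n|)/n\ge0$ a.s. The last sum in
\eqref{sum} is $o(n)$ a.s. Finally, the martingale differences
$\Gamma_k-\E(\Gamma_k\mid{\cal F}_{k-1})$ have bounded variances, so their
partial sums are also $o(n)$ a.s. Thus \eqref{drift} and \eqref{sum} imply
$$
\limsup_{n\to\infty}\frac{T_n-R_n}{n}\le c+\frac4K\quad\text{a.s.}
$$
Letting $K\to\infty$ along the integers, we obtain \eqref{as}. The theorem is
proved.

\section{Conjectures}

The drift estimate uses only that the events ${\cal E}_n$ are increasing and do
not involve labels that have never been enabled. These events have much more
structure: each is an intersection of conditions requiring at least one, or at
least two, points in a given set. For example, two new messages that collide
are exchangeable, and separating them takes extra slots. Our estimate does not
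charge for this in full, and we expect the true loss from free access to be
substantial.

{\bf Conjecture 1.} $C_{\rm free}<0.47$.

It is natural to ask whether the restriction studied in \cite{FHT} also causes a
loss once arbitrary protocols are allowed. Under that restriction a nonsuccess
says that a set contains either no messages or at least two. This event is not
increasing, so \eqref{mono} is not available for the conditional distribution
seen by the users.

{\bf Conjecture 2.} The capacity of the class of all protocols that use only
``Success--Nonsuccess'' feedback is strictly smaller than $C$.

\end{document}
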